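\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Conjugacy of Conformal Vectors and the Moonshine Module]{On Conjugacy of Conformal Vectors in Arbitrary Vertex Operator Algebras and Automorphisms of the Complex Moonshine Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any two vertex operator algebra structures on a vertex algebra have commuting gradings after one of them is moved by a vertex algebra automorphism, and we give a normal form for the difference of the two conformal vectors. Neither simplicity, self-duality nor the CFT type condition is assumed. This extends Moriwaki's conjugacy theorem for conformal vectors of strong CFT type. We also give a criterion for the existence of automorphisms which raise weights. Finally, we construct a nonzero vector in the complex moonshine module whose vertex operator has square zero. It follows that, unlike its real form, the complex moonshine module has infinitely many conformal vectors, and that its full vertex algebra automorphism group contains an infinite-dimensional vector group.
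\end{abstract}

\maketitle

\section{Introduction}

A vertex operator algebra (VOA) is a vertex algebra $V$ together with a conformal vector $\omega$ whose weight spaces $V_n$ $(n\in\Z)$ are finite-dimensional and vanish for $n\ll0$ \cite{Bo,FLM}. One vertex algebra can carry many VOA structures. The standard way to produce a new one is the shift $\omega\mapsto\omega+Th$, where $T$ is the translation operator and $h\in V_1$ is suitably chosen \cite{DM}; see \cite{SY} for a recent use in orbifold theory. Shifts often create negative weights or a large weight zero space, even for lattice VOAs. Another way is to apply an element of the full vertex algebra automorphism group $\Aut V$. One would like to know how far these two operations account for all VOA structures on $V$.

Matsuo and Nagatomo \cite{MN} found all conformal vectors of the rank one Heisenberg vertex algebra. The closest general results are due to Moriwaki \cite{Mo}. His main theorem states that if $(V,\omega)$ is simple and of strong CFT type, then all conformal vectors of strong CFT type are conjugate under $\Aut V$. He also showed that if both $\omega$ and a second conformal vector $a$ are of CFT type, then $a$ is conjugate to a shift of $\omega$ \cite[Corollary 4.2]{Mo}.

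We remove these hypotheses from both conformal vectors. Let $(V,\omega)$ be an arbitrary VOA over $\R$ or $\C$, and let $a$ be any conformal vector with finite-dimensional weight spaces. Our main theorem (Theorem \ref{main}) provides $g\in\Aut V$ such that
\[
g(a)=\omega+Th+T^2u,\qquad h\in V_1,\quad g(a)(1)u=0.
\]
Thus, up to an automorphism, the grading of $a$ is always a shifted grading. The term $T^2u$ vanishes when $a$ is of CFT type, and Moriwaki's theorem follows (Corollary \ref{special}). In general this term cannot be removed: the lattice vertex algebra of type $A_1$ has a VOA structure which is not isomorphic to any shift of the usual one (Remark \ref{sharp}).

We then ask when conjugacy can be strengthened to uniqueness. For a simple VOA of strong CFT type, $\Aut V$ is the product of a finite-dimensional vector group, the VOA automorphism group and the group $\Aut^+V$ of automorphisms $f$ such that $f-\mathrm{id}$ raises weights \cite[Theorem 6.1]{Mo}. We show that $\Aut^+V$ is either trivial or contains an infinite-dimensional vector group. If $V$ is $C_2$-cofinite, the second case occurs exactly when $Y(x,z)x\in zV[[z]]$ for some nonzero homogeneous $x$ (Theorem \ref{criterion}).

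Moriwaki raised the problem of finding $\Aut V^\natural$ for the moonshine module $V^\natural$. He solved it over $\R$, where the conformal vector is unique and the group is the Monster \cite[Corollary 7.2]{Mo}. We prove that both statements fail over $\C$. There is an explicit nonzero $x\in V^\natural_4$ such that $\omega+tTx$ is a conformal vector for every $t\in\C$, and $\Aut V^\natural$ contains an infinite-dimensional vector group (Theorem \ref{moonshine} and Corollary \ref{monster}). By contrast, Han \cite{Ha} has recently shown that the VOA automorphism group of a simple, rational, $C_2$-cofinite VOA of CFT type is finite if and only if $V_1=0$. Our example shows that this does not extend to the full group.

We outline the proofs. Moriwaki works with the filtration by the subspaces $\bigoplus_{k\geq n}V_k$. Outside the CFT type case, the derivations $v(0)$ may lower weights and need not preserve this filtration. We prove that they nevertheless act locally finitely on the graded dual of $V$ (Proposition \ref{chain}). This yields finite-dimensional quotients of $V$ on which both gradings are defined. There we use the conjugacy of maximal split tori, a standard tool for gradings of finite-dimensional algebras (cf. \cite{EK}), and then we pass to a limit. For the moonshine module we start from the relation $Y(e,z)^2=0$ for a nilpotent element $e\in\mathfrak{sl}_2$ at level one. We replace $e$ by a nilpotent matrix whose entries are commuting fields, and add a Wronskian correction. The resulting vector is supported on a sublattice of the Leech lattice, although $e$ itself is a root vector.

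Section 2 fixes the notation. Section 3 proves the local finiteness result, and Section 4 proves the main theorem. Section 5 treats the group $\Aut^+V$, and Section 6 treats the moonshine module.

\section{Preliminaries and Notation}

\subsection{Preliminaries}

The base field $\K$ is $\R$ or $\C$. Let $V\neq0$ be a vertex algebra with vacuum $\1$, vertex operators $Y(v,z)=\sum_m v(m)z^{-m-1}$ and translation operator $Tv=v(-2)\1$. We use the standard identities
\begin{align}
(Tv)(m)&=-m\,v(m-1),\label{der}\\
[u(m),v(n)]&=\sum_{i\geq0}\binom mi(u(i)v)(m+n-i),\label{comm}\\
(u(m)v)(n)&=\sum_{i\geq0}(-1)^i\binom mi\bigl(u(m-i)v(n+i)-(-1)^mv(m+n-i)u(i)\bigr),\label{iter}\\
u(m)v&=\sum_{i\geq0}(-1)^{m+i+1}\frac{T^i}{i!}\,v(m+i)u.\label{skew}
\end{align}
For $a\in V$, put $V^a_n=\ker(a(1)-n)$. We call $a$ a \emph{conformal vector} if $a(0)=T$, $V=\bigoplus_{n\in\Z}V_n^a$ and
\[
a(1)a=2a,\qquad a(3)a\in\K\1,\qquad a(m)a=0\quad(m=2\text{ or }m\geq4).
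\]
In this case $V^a_k(m)V^a_n\subset V^a_{k+n-m-1}$. A VOA $(V,a)$ is of \emph{CFT type} if $V_n^a=0$ for $n<0$ and $V_0^a=\K\1$. It is of \emph{strong CFT type} if moreover $a(2)V_1^a=0$. Elements of $\Aut V$ are required to preserve only the vacuum and the products.

Set $\mathcal N=\im T+\ker T$. This subspace is stable under $\Aut V$ and is graded with respect to every conformal vector. The next lemma is \cite[Lemma 4.1]{Mo} without the CFT type hypothesis.

\begin{lem}\label{zero}
Let $a$ be a conformal vector, and let $v\in V^a_n$ satisfy $v(0)=0$. If $n\neq1$, then $v\in\mathcal N$. If $n\neq0,1$, then $v\in\im T$.
\end{lem}

\begin{proof}
By \eqref{skew}, $0=v(0)a=T\bigl((n-1)v+Tw\bigr)$ for some $w\in V$. This proves the first claim. If $Tu=0$, then $u(m)=0$ for $m\neq-1$ by \eqref{der}, so $a(1)u=0$ by \eqref{skew}. Hence $\ker T\subset V_0^a$, and the second claim follows.
\end{proof}

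\subsection{Notation}

From now on $(V,\omega)$ is a VOA, $V_n=V_n^\omega$ and $L(n)=\omega(n+1)$. Weights and homogeneity refer to $\omega$ unless another conformal vector is named.

\medskip
\begin{tabular}{ll}
$\pr_n$ & The projection of $V$ onto $V_n$.\\
$V_{\geq n}$, $V_{\leq n}$ & The sums of the $V_k$ with $k\geq n$ and with $k\leq n$.\\
$V^*$ & The graded dual $\bigoplus_n V_n^*$.\\
$\mathfrak L$ & The Lie algebra $\K L(0)+\{v(0)\mid v\in V\}\subset\End V$.\\
$CV_{fin}$ & The set of conformal vectors $a$ with $\dim V^a_n<\infty$ for all $n$.\\
$\Aut^+V$ & $\{f\in\Aut V\mid (f-\mathrm{id})V_n\subset V_{\geq n+1}\text{ for all }n\}$.
\end{tabular}

\medskip\noindent
Modes act on $V^*$ from the right by $\phi\,v(m)=\phi\circ v(m)$. Since the weights are bounded below, $\phi\,v(m)=0$ for $m\ll0$.

\section{Local Finiteness of Derivations}

For $d\in V_{\leq0}$, the derivation $d(0)$ lowers weights, so it is locally nilpotent on $V$. Its transpose raises weights, but it is locally nilpotent as well.

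\begin{lem}\label{dual}
If $d\in V_{\leq0}$, then $D=d(0)$ acts locally nilpotently on $V^*$.
\end{lem}

\begin{proof}
Let $R\subset\End V$ be the associative algebra generated by all $b(m)$ with $b\in V_{\leq0}$ and $m\in\Z$. We have $[D,b(m)]=(Db)(m)$, and $D$ is nilpotent on $V_{\leq0}$. Hence $\mathrm{ad}\,D$ is locally nilpotent on $R$. Consequently, in any right $R$-module, the vectors killed by a power of $D$ form a submodule.

Suppose that $\phi\in V^*$ satisfies $\phi D^r\neq0$ for all $r\geq0$. By Zorn's lemma, $\phi R$ has a submodule which is maximal among those containing no $\phi D^r$. Let $M$ be the quotient and $\bar\phi$ the image of $\phi$. Then $\bar\phi D^r\neq0$ for all $r$, and every nonzero submodule of $M$ contains some $\bar\phi D^r$. The submodule of vectors killed by a power of $D$ contains none of them, so $D$ is injective on $M$.

If an $R$-endomorphism $\xi$ of $M$ has a nonzero kernel, then $\xi(\bar\phi)D^r=0$ for some $r$. Hence $\xi(\bar\phi)=0$ and $\xi=0$. It follows that the center $Z$ of the algebra of operators induced by $R$ on $M$ is an integral domain.

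For $b\in V_{\leq0}$, let $f_b$ denote the series $\sum_m b(m)z^{-m-1}$ of operators on $M$. Let $k\leq0$ be the least integer such that $f_b\neq0$ for some $b\in V_k$. It exists because $f_{\1}=1$. If $b\in V_k$, $c\in V_{\leq0}$ and $i\geq0$, then $c(i)b\in V_{\leq k-1}$. By \eqref{comm}, the coefficients of $f_b$ therefore lie in $Z$. Since $\bar\phi$ generates $M$ and $\bar\phi\,b(m)=0$ for $m\ll0$, the series $f_b$ belongs to the integral domain $Z((z^{-1}))$.

The sum in \eqref{iter} becomes finite when it is applied to an element of $V^*$. It therefore holds on $M$, and it gives
\[
f_{b(-1)c}=f_bf_c\qquad(b,c\in V_k).
\]
Take $b=c$ with $f_b\neq0$. Then $f_{b(-1)b}\neq0$ and $b(-1)b\in V_{2k}$, so $k=0$ by minimality.

Thus $\{f_b\mid b\in V_{\leq0}\}$ is a finite-dimensional $\K$-subalgebra of $Z((z^{-1}))$. Let $P$ be the minimal polynomial of $f_d$ over $\K$. Then $P'(f_d)\,\partial_zf_d=0$ and $P'(f_d)\neq0$, so $\partial_zf_d=0$. In particular, the coefficient $D$ of $z^{-1}$ in $f_d$ is zero on $M$. This contradicts the injectivity of $D$ on $M\neq0$.
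\end{proof}

\begin{prop}\label{chain}
There is a decreasing sequence of $\mathfrak L$-stable subspaces $I_k\subset V$ $(k\in\Z)$, with $I_k=V$ for $k\ll0$, such that $V_{\geq n_k}\subset I_k\subset V_{\geq k}$ for some integers $n_k$.
\end{prop}

\begin{proof}
The Lie algebra $\mathfrak L$ is the sum of the subalgebras
\[
\mathfrak L_+=\K L(0)+\{v(0)\mid v\in V_{\geq1}\},\qquad \mathfrak L_-=\{v(0)\mid v\in V_{\leq0}\}.
\]
Let $E_k\subset V^*$ be the annihilator of $V_{\geq k}$. It is finite-dimensional and $\mathfrak L_+$-stable. Let $D_1,\dots,D_s$ be a basis of the finite-dimensional space $\mathfrak L_-$. By the Poincar\'e--Birkhoff--Witt theorem, the $\mathfrak L$-submodule generated by $E_k$ is
\[
\sum_{r_1,\dots,r_s\geq0}E_kD_1^{r_1}\cdots D_s^{r_s}.
\]
It is finite-dimensional by Lemma \ref{dual}. Its annihilator $I_k\subset V$ has the required properties.
\end{proof}

\section{Shape of Conformal Vectors}

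In this section we prove the main theorem. The first step adapts \cite[Lemma 4.4]{Mo} and uses the automorphisms $\exp(j(1))$ of \cite{MN}.

\begin{lem}\label{inner}
Every conformal vector is conjugate under $\Aut V$ to a conformal vector $a$ with $a(1)\in\mathfrak L$.
\end{lem}

\begin{proof}
Let $c$ be a conformal vector. Since $(c-\omega)(0)=0$, each homogeneous component $v$ of $c-\omega$ satisfies $v(0)=0$. By Lemma \ref{zero}, $c\in\omega+j+\mathcal N$, where $j=\pr_1(c)$ and $j(0)=0$. By \eqref{comm}, $j(1)$ is a derivation. It lowers weights, so $f=\exp(-j(1))$ is an automorphism.

Put $a=f(c)$. By \eqref{skew}, $j(1)\omega\in j+\im T$, and hence $a-\omega\in\mathcal N+V_{\leq0}$. Thus $\pr_1(a-\omega)\in\mathcal N$. The other components of $a-\omega$ lie in $\mathcal N$ by Lemma \ref{zero}. Therefore $a\in\omega+Tb+\ker T$ for some $b\in V$, and $a(1)=L(0)-b(0)$.
\end{proof}

If $H$ is a diagonalizable operator with integer eigenvalues and $t\in\K^\times$, we write $t^H$ for the operator which acts by $t^n$ on $\ker(H-n)$.

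\begin{lem}\label{tori}
Let $H$ and $H'$ be diagonalizable operators with integer eigenvalues on a finite-dimensional $\K$-vector space. Let $\Gamma$ be the group generated by all $t^H$ and $t^{H'}$. Then there is an element $\eta$ of the commutator subgroup of $\Gamma$ such that $\eta H'\eta^{-1}$ commutes with $H$.
\end{lem}

\begin{proof}
The split tori $t\mapsto t^H$ and $t\mapsto t^{H'}$ generate a connected linear algebraic $\K$-group $G$, whose Lie algebra is generated by $H$ and $H'$ \cite[2.2 and \S7]{Bor}. Hence $\Gamma$ contains the identity component $G(\K)^\circ$ of the Lie group $G(\K)$.

Let $S$ be a maximal $\K$-split torus of $G$ containing the first torus. We use two standard facts. All maximal $\K$-split tori of $G$ are conjugate under $G(\K)$ \cite[15.14]{Bor}. Moreover, $G(\K)=S(\K)G(\K)^\circ$; this is clear for $\C$, and it is \cite[14.4]{BT} for $\R$. Therefore some $\gamma\in\Gamma$ conjugates the second torus into $S$, and then $\gamma H'\gamma^{-1}$ commutes with $H$.

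By considering the abelianization of $\Gamma$, we can write $\gamma=s^H\eta\,t^{H'}$ with $s,t\in\K^\times$ and $\eta\in[\Gamma,\Gamma]$. This $\eta$ has the required property.
\end{proof}

\begin{prop}\label{commute}
For every $a\in CV_{fin}$, there exists $g\in\Aut V$ such that $g(a)(1)$ commutes with $L(0)$.
\end{prop}

\begin{proof}
Put $H=L(0)$ and $H'=a(1)$. By Lemma \ref{inner}, we may assume that $H'\in\mathfrak L$. Then $H$ and $H'$ preserve the subspaces $I_k$ of Proposition \ref{chain}.

First, we construct $\gamma_k\in\Aut V$, each mapping every $I_l$ onto itself, such that
\begin{enumerate}[(i)]
\item $H_k=\gamma_kH'\gamma_k^{-1}$ commutes with $H$ on $V/I_k$;
\item $\gamma_{k+1}$ and $\gamma_k$ agree on $V/I_k$.
\end{enumerate}
For $k\ll0$ take $\gamma_k=\mathrm{id}$. Given $\gamma_k$, let $\Gamma\subset GL(V)$ be generated by all $t^H$ and $t^{H_k}$. This group preserves every $I_l$. By Lemma \ref{tori}, there is $\eta\in[\Gamma,\Gamma]$ such that $\eta H_k\eta^{-1}$ commutes with $H$ on $V/I_{k+1}$. By (i), $\Gamma$ acts on $V/I_k$ through an abelian group, so $\eta$ acts trivially there. Since $H_k=\gamma_k(a)(1)$, both $\rho=t^H$ and $\rho=t^{H_k}$ fix $\1$ and satisfy
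\[
\rho(u(m)v)=t^{-m-1}(\rho u)(m)(\rho v).
\]
The scalar factors cancel in a commutator, so $\eta\in\Aut V$. Put $\gamma_{k+1}=\eta\gamma_k$.

Next, we pass to the completion $\widehat V=\prod_nV_n=\varprojlim V/I_k$, on which $H$ and $H'$ act. By (ii), the $\gamma_k$ define a linear bijection $g$ of $\widehat V$. By (i), $H''=gH'g^{-1}$ commutes with $H$. We claim that $g(V)=V$.

The $m$-eigenspace of $H'$ in $\widehat V$ is $\varprojlim V_m^a/(V_m^a\cap I_k)$. Since $V_m^a$ is finite-dimensional, $V_m^a\cap I_k=0$ for large $k$, so this eigenspace is exactly $V^a_m$. A finite-dimensional $H'$-stable subspace of $\widehat V$ embeds in some $V/I_k$. It is thus spanned by eigenvectors with integer eigenvalues, and so it lies in $V$. The same statements hold for $H$.

Now $g(V_m^a)$ is an eigenspace of $H''$, so it is $H$-stable. It is finite-dimensional, and hence lies in $V$. Likewise $V_n$ is $H''$-stable, so $g^{-1}(V_n)$ is $H'$-stable and lies in $V$. This proves the claim.

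Finally, $g(v)-\gamma_k(v)\in V_{\geq k}$ for all $v\in V$ and all $k$. Thus $g(\1)=\1$. If $n_0$ is the lowest weight of $V$, we also get
\[
g(u(m)v)-g(u)(m)g(v)\in V_{\geq k}+V_{\geq k+n_0-m-1}
\]
for all $k$. Hence this difference is zero, and $g\in\Aut V$.
\end{proof}

\begin{thm}[Main Theorem]\label{main}
Let $(V,\omega)$ be any VOA over $\R$ or $\C$, and let $a\in CV_{fin}$. Then there exist $g\in\Aut V$, $h\in V_1$ and $u\in V_0^{g(a)}$ such that
\[
g(a)=\omega+Th+T^2u.
\]
In particular, $g\,a(1)\,g^{-1}=L(0)-h(0)$.
\end{thm}

\begin{proof}
By Proposition \ref{commute}, we may assume that $a(1)$ commutes with $L(0)$. Then $V=\bigoplus_{n,m}V_n\cap V^a_m$, and $T$ has bidegree $(1,1)$. Put $a_n=\pr_n(a)$. Since $a\in V_2^a$, we have $a_n\in V_n\cap V_2^a$.

The operators $a(0)=T$ and $a(1)$ are homogeneous of degrees $1$ and $0$. Hence $(a_2-\omega)(0)=0$, and $a_n(0)=a_n(1)=0$ for $n\neq2$. By Lemma \ref{zero}, $a_2=\omega+Th$ with $h\in V_1$.

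Let $n\neq2$. Lemma \ref{zero}, applied to the conformal vector $a$, gives $a_n=Tw$ with $w\in V_{n-1}\cap V_1^a$. Then $w(0)=-a_n(1)=0$. Since $n-1\neq1$, the same lemma applied to $\omega$ gives $w\in\mathcal N$. Thus $a_n\in\im T^2$, and so $a_n=T^2u_n$ with $u_n\in V_0^a$. Let $u$ be the sum of the $u_n$ over the finitely many $n\neq2$ with $a_n\neq0$. The last assertion follows from \eqref{der}.
\end{proof}

\begin{cor}\label{special}
Let $(V,\omega)$ be a VOA and $a\in CV_{fin}$.
\begin{enumerate}[\rm(1)]
\item If $V_1=0$, then $a$ is conjugate to $\omega$.
\item If $V_0^a=\K\1$, then $a$ is conjugate to $\omega+Th$ for some $h\in V_1$.
\item {\rm(\cite[Theorem 5.1]{Mo})} If $V$ is simple and both $\omega$ and $a$ are of strong CFT type, then $a$ is conjugate to $\omega$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) we have $h=0$, so $u\in V_0$ and $Tu\in V_1=0$. In (2) we have $u\in\K\1$.

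For (3), we may assume $a=\omega+Th$ by (2), and we argue as in \cite[Lemma 5.2]{Mo}. The operator $h(0)$ is diagonalizable on $V_1$. If $v\in V_1$ and $h(0)v=0$, then $v\in V_1^a$, so $0=a(2)v=-2h(1)v$. Also $h(1)h(0)V_1=h(0)h(1)V_1=0$, because $h(0)h=0$. Hence $h(1)V_1=0$. The pairing $(v,w)\mapsto v(1)w$ on $V_1$ is non-degenerate \cite{Li}, so $h=0$.
\end{proof}

\begin{rem}\label{sharp}
The term $T^2u$ is needed even when $(V,\omega)$ is a lattice VOA. Let $V=V_{A_1}$, and let $e,\alpha,f$ be the standard basis of $V_1=\mathfrak{sl}_2$, with $\alpha=\mathrm{diag}(1,-1)$. The shifted conformal vector $\omega'=\omega+\frac12T\alpha$ has no negative weights, and
\[
V_0^{\omega'}=\K\1\oplus\K e,\qquad V_1^{\omega'}=\K\alpha\oplus\K Te.
\]
Put $a=\omega'+T^2e$. Then $a(0)=T$, $a(1)=\omega'(1)$ and $a(1)a=2a$, and $a(m)a=0$ for $m\geq4$ by weight. We have $\omega'(m+1)e=e(m)e=0$ for $m\geq0$. This gives $a(3)a=\omega'(3)\omega'\in\K\1$, and then $a(2)a=0$ by \eqref{skew}. Thus $(V,a)$ is a VOA.

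Since $a(2)=L(1)-\alpha(1)+2e(0)$, we find $a(2)\alpha=-2\cdot\1-4e$ and $a(2)Te=0$. Hence $\1\notin a(2)V_1^a$. On the other hand, let $c=\omega+Th$ be a conformal vector with $0\neq h\in V_1$. Then $h$ is semisimple, $h\in V_1^c$ and $c(2)h=-2\tr(h^2)\1\neq0$. So $a$ is not conjugate to $c$. It is not conjugate to $\omega$ either, because $\dim V_0^a=2$.
\end{rem}

\section{Structure of the Group $\Aut^+V$}

In this section $(V,\omega)$ is a simple VOA of strong CFT type. Define $\langle v\rangle\in\K$ by $\pr_0(v)=\langle v\rangle\1$. By \cite{Li}, $V$ has a non-degenerate invariant bilinear form, for which
\[
(Y(u,z)\1,y)=\bigl\langle Y(e^{zL(1)}(-z^{-2})^{L(0)}u,z^{-1})y\bigr\rangle .
\]
Consequently,
\begin{equation}\label{detect}
\text{if $y\in V_n$ and $\langle Y(u,z)y\rangle=0$ for all $u\in V_{\leq n}$, then $y=0$.}
\end{equation}
Simplicity also implies that $Y(u,z)v\neq0$ whenever $u,v\neq0$ \cite[Proposition 11.9]{DL}.

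Let $b$ be a nonzero homogeneous vector of positive weight. We call $b$ a \emph{nil vector} if, for every $m\geq0$, we have $b(m)b=0$ and $b(m)$ is locally nilpotent on $V$. We call $b$ a \emph{square-zero vector} if $b(m)b=0$ for all $m\geq-1$. In both cases all modes of $b$ commute, by \eqref{comm}. In the second case $Y(b,z)^2=Y(b(-1)b,z)=0$.

The degree count in the next proof is familiar from the theory of principal subspaces \cite{FS}.

\begin{lem}\label{vander}
Every square-zero vector is a nil vector.
\end{lem}

\begin{proof}
Let $x$ be a square-zero vector and $v\in V$. Choose $p$ with $x(m)v=0$ for $m\geq p$. Then
\[
G=(z_1\cdots z_r)^p\,Y(x,z_1)\cdots Y(x,z_r)v
\]
lies in $V[[z_1,\dots,z_r]]$ and vanishes when two variables are set equal. Each homogeneous part of $G$ is thus divisible by $\prod_{i<j}(z_i-z_j)$, so $G$ has no terms of degree less than $r(r-1)/2$. The vector $x(m)^rv$ is the coefficient of a monomial of degree $r(p-m-1)$. It therefore vanishes for large $r$.
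\end{proof}

Given a nil vector $b$, put $F_{-1}=0$ and
\[
F_r=\{v\in V\mid b(m_0)\cdots b(m_r)v=0\text{ for all }m_0,\dots,m_r\geq0\}.
\]
The operators $b(m)$ with $m\geq0$ commute and are locally nilpotent, and all but finitely many of them kill any given vector. Hence $V=\bigcup_rF_r$. By \eqref{comm} and induction on $r+s$, we have $F_r(n)F_s\subset F_{r+s}$ for all $n\in\Z$.

Let $A^k\subset F_0$ be the span of the vectors $b(-j_1)\cdots b(-j_k)\1$ with $j_1,\dots,j_k\geq1$. Since $Y(b,z)w\neq0$ for $w\neq0$, every $A^k$ is nonzero.

\begin{lem}\label{order}
Let $w\in A^k$.
\begin{enumerate}[\rm(1)]
\item $w(m)F_r\subset F_{r-1}$ for all $m,r\geq0$.
\item $\langle Y(u,z)w\rangle=0$ for all $u\in F_{k-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims are trivial for $k=0$. Let $w=b(-j)w'$ with $j\geq1$ and $w'\in A^{k-1}$.

For (1), expand $w(m)$ by \eqref{iter}. All modes of $b$ and $w'$ preserve each $F_r$, and every term contains a mode of $b$ or $w'$ with non-negative index. The claim follows by induction.

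For (2), note that $\langle b(-j)v\rangle=0$ for all $v$, because $b(-j)$ raises weights. Hence
\[
\langle u(n)w\rangle=-\sum_{i\geq0}\binom{-j}{i}\bigl\langle(b(i)u)(n-j-i)w'\bigr\rangle .
\]
This vanishes by induction, since $b(i)u\in F_{k-2}$.
\end{proof}

Recall that $V$ is $C_2$-cofinite if the span $C_2(V)$ of all $u(-2)v$ has finite codimension.

\begin{thm}\label{criterion}
For a simple VOA $(V,\omega)$ of strong CFT type, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\Aut^+V\neq\{1\}$.
\item $V$ has a nil vector.
\item There is an infinite-dimensional space $\mathfrak a$ of commuting locally nilpotent derivations of $V$ such that $\exp$ embeds the additive group $\mathfrak a$ in $\Aut^+V$.
\end{enumerate}
These conditions hold if $V$ has a square-zero vector. The converse is true when $V$ is $C_2$-cofinite.
\end{thm}

\begin{proof}
Clearly (3) implies (1).

Assume (1). Let $1\neq f\in\Aut^+V$ and $a=f(\omega)$. Then $a\neq\omega$, since otherwise $f$ would preserve weights and be the identity. So the top homogeneous component $b$ of $a$ has weight $n\geq3$. As in \cite{MN} and \cite[Lemma 7.2]{Mo}, we compare top components. For $m\geq0$, the relations defining a conformal vector give
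\[
b(m)b=\pr_{2n-m-1}(a(m)a)=0.
\]
For $v\in V_k$, we also have
\[
b(m)^rv=\pr_{k+r(n-m-1)}\bigl(a(m)^rv\bigr).
\]
If $m=0$, this vanishes for $r\geq1$, because $a(0)=T$. If $m=1$, it vanishes for large $r$, because the vectors $a(1)^rv$ span a finite-dimensional space. If $m\geq2$, it vanishes for large $r$, because $a(m)=fL(m-1)f^{-1}$ is locally nilpotent. Thus $b$ is a nil vector.

Assume (2). For $k\geq1$, choose a nonzero homogeneous $w_k\in A^k$. Write $w_k=T^{j}y_k$, where $j=j(k)\geq0$ and $y_k\notin\im T$ is homogeneous; then $\wt y_k>0$. By \eqref{der}, $y_k(0)$ is a multiple of $w_k(j)$. Hence the derivations $y_k(0)$ commute with each other, and they map $F_r$ into $F_{r-1}$ by Lemma \ref{order}(1).

For $u\in V$, we have
\[
\langle Y(u,z)w_k\rangle=(-\partial_z)^j\langle Y(u,z)y_k\rangle,\qquad \langle Y(u,z)y_k\rangle\in z^{-1}\K[z^{-1}].
\]
By Lemma \ref{order}(2), it follows that $\langle Y(u,z)y_k\rangle=0$ for $u\in F_{k-1}$. By \eqref{detect}, $V_{\leq\wt y_k}\not\subset F_{k-1}$. Each $V_{\leq n}$ is contained in some $F_r$, so $\wt y_k\to\infty$.

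Choose infinitely many $y_k$ with distinct weights at least $2$. The corresponding derivations $y_k(0)$ are nonzero by Lemma \ref{zero}, and they have distinct positive degrees. Their span $\mathfrak a$ is therefore infinite-dimensional. It consists of commuting locally nilpotent derivations which raise weights. Since $\exp$ is injective on locally nilpotent operators, (3) holds.

By Lemma \ref{vander}, a square-zero vector gives (2). Conversely, let $V$ be $C_2$-cofinite with a nil vector $b$. Choose a finite set $B$ of homogeneous vectors representing a basis of $V/C_2(V)$. By \cite[Proposition 8]{GN}, $V$ is spanned by the vectors
\[
u_1(-n_1)\cdots u_s(-n_s)\1\qquad(u_i\in B,\quad n_1>\dots>n_s>0).
\]
Such a vector has weight at least $s(s-1)/2$, and it lies in $F_{sr}$ if $B\subset F_r$. Hence the spanning vectors of weight at most $k\wt b$ have $s\leq1+\sqrt{2k\wt b}$, and so $V_{\leq k\wt b}\subset F_{k-1}$ for large $k$. Lemma \ref{order}(2) and \eqref{detect} then give $b(-1)^k\1=0$.

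Take the least such $k$. Then $k\geq2$, and $x=b(-1)^{k-1}\1$ is nonzero. The subalgebra generated by $b$ is commutative, so $x(m)x=0$ for $m\geq0$ and $x(-1)x=b(-1)^{2k-2}\1=0$.
\end{proof}

\section{The Moonshine Module over the Complex Numbers}

In this section $\K=\C$. Let $\Lambda$ be the Leech lattice. The moonshine module $V^\natural$ is a simple VOA of strong CFT type. It contains, with the same conformal vector, the fixed point subalgebra $V_\Lambda^+$ of an involution $\theta_\Lambda$ of the lattice VOA $V_\Lambda$ which acts as $-1$ on $\C\otimes\Lambda$ \cite{FLM}. We construct a square-zero vector in $V_\Lambda^+$.

We begin with the root lattice $Q=A_1\oplus A_2\oplus A_2$. The VOAs $V_{A_1}$ and $V_{A_2}$ are the simple affine VOAs of level one for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$, with the diagonal matrices as Cartan subalgebras. For matrices $X,X'$ in either Lie algebra,
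\begin{equation}\label{ope}
Y(X,z)X'=\tr(XX')\1\,z^{-2}+[X,X']\,z^{-1}+X(-1)X'+O(z).
\end{equation}
In $V_{A_1}$ we have $e(-1)e=0$. By conjugation, $X(-1)X=0$ for every nilpotent $X\in\mathfrak{sl}_2$.

Let $\Pi=E_{12}+E_{23}+E_{31}\in\mathfrak{sl}_3$ be the cyclic permutation matrix. It commutes with its transpose $\Pi^{\mathsf T}$. In $V_{A_2}\otimes V_{A_2}$, put
\[
p=\Pi\otimes\1+\sqrt{-1}\;\1\otimes\Pi,\qquad q=\Pi^{\mathsf T}\otimes\1+\sqrt{-1}\;\1\otimes\Pi^{\mathsf T}.
\]
By \eqref{ope}, all products of non-negative index among $p$ and $q$ vanish. So the vertex subalgebra $P$ generated by $p$ and $q$ is commutative. It is a commutative associative algebra under $rs=r(-1)s$, with derivation $T$, and $Y(r,z)s=r_zs$, where $r_z=e^{zT}r$. Define $W=p\,Tq-q\,Tp\in P$ and
\[
N=e\otimes p^2-\alpha\otimes pq-f\otimes q^2=\begin{pmatrix}-pq&p^2\\-q^2&pq\end{pmatrix}\in\mathfrak{sl}_2\otimes P.
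\]
We identify $P$ with $\1\otimes P$ and set
\[
y=N+W\in V_{A_1}\otimes P\subset V_Q.
\]

\begin{lem}\label{y}
The vector $y$ is a square-zero vector of weight $3$, and $L(n)y=0$ for $n\geq1$.
\end{lem}

\begin{proof}
Applying $(\Pi^{\mathsf T}\otimes\1)(1)$ twice to $p^2$ gives $18\cdot\1$. Thus $p^2\neq0$ and $y\neq0$.

Write $N=\sum_iX_i\otimes r_i$ with $X_i\in\mathfrak{sl}_2$, and put $N_z=\sum_iX_i\otimes(r_i)_z$. By \eqref{ope},
\[
Y(N,z)N=\tr(N_zN)\,z^{-2}+[N_z,N]\,z^{-1}+\sum_{i,j}X_i(-1)X_j\otimes r_ir_j+O(z).
\]
The sum over $i,j$ is a quartic polynomial in $p,q$ with coefficients in $V_{A_1}$. It vanishes when $p,q$ are replaced by any complex numbers, because $N$ then becomes a nilpotent matrix. Hence all its coefficients are zero.

Put $\Delta=p_zq-q_zp=-zW+O(z^2)$. Since $N=\binom pq\begin{pmatrix}-q&p\end{pmatrix}$, we have
\[
N_zN=\Delta\binom{p_z}{q_z}\begin{pmatrix}-q&p\end{pmatrix},\qquad
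NN_z=-\Delta\binom pq\begin{pmatrix}-q_z&p_z\end{pmatrix}.
\]
Therefore $\tr(N_zN)=-\Delta^2=-z^2W^2+O(z^3)$ and $[N_z,N]=-2zWN+O(z^2)$. This gives
\[
Y(N,z)N=-W^2-2WN+O(z).
\]
Both $Y(W,z)N$ and $Y(N,z)W$ equal $WN+O(z)$, and $Y(W,z)W=W^2+O(z)$. Adding the four terms, we obtain $Y(y,z)y=O(z)$.

Finally, let $r,s\in\{p,q\}$ and $n\geq1$. The relation $[L(n),r(m)]=-m\,r(m+n)$ gives $L(n)(rs)=0$ and $L(n)(r\,Ts)=2\delta_{n,1}\,rs$. Hence $L(n)N=L(n)W=0$.
\end{proof}

Let $Q_0$ be the kernel of the homomorphism $Q\to\Z/3\Z$ which sends each of the five simple roots to $1$. Let $\theta$ be the automorphism of $V_Q$ induced by $e\leftrightarrow f$, $\alpha\mapsto-\alpha$ on $\mathfrak{sl}_2$, and by $X\mapsto-X^{\mathsf T}$ on both copies of $\mathfrak{sl}_3$. It acts as $-1$ on $\C\otimes Q$, so it preserves $V_{Q_0}$.

\begin{lem}\label{odd}
We have $y\in V_{Q_0}$ and $\theta(y)=-y$.
\end{lem}

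\begin{proof}
The homomorphism $Q\to\Z/3\Z$ grades $V_Q$, and the degree zero part is $V_{Q_0}$. The matrices $E_{12}$, $E_{23}$ and $E_{31}$ all have degree $1$. So $e$ and $p$ have degree $1$, $f$ and $q$ have degree $-1$, and $\alpha$ has degree $0$. Every term of $y$ thus has degree $0$ modulo $3$.

Since $\theta(p)=-q$ and $\theta(q)=-p$, we get $\theta(W)=-W$ and $\theta(N)=f\otimes q^2+\alpha\otimes pq-e\otimes p^2=-N$.
\end{proof}

\begin{lem}\label{leech}
There is an isometric embedding $Q_0\to\Lambda$. It lifts to an embedding of vertex algebras $\iota:V_{Q_0}\to V_\Lambda$ such that $\iota\theta=\theta_\Lambda\iota$.
\end{lem}

\begin{proof}
Let $\mathcal E=\Z[\zeta]$, where $\zeta$ is a primitive cube root of unity, and put $\vartheta=\sqrt{-3}$. We use the complex form of the Leech lattice \cite[Chapters 7 and 10]{CS}. It consists of the vectors
\[
(m,\dots,m)+\vartheta c+3\xi\in\mathcal E^{12},
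\]
where $m\in\{0,\pm1\}$, $c$ is a word of the ternary Golay code, and $\xi\in\mathcal E^{12}$ satisfies $\sum_i\xi_i\equiv m\pmod\vartheta$. The norm is $(v,v)=\frac29\sum_i|v_i|^2$. Taking $m=0$ and $c=0$, we see that $\Lambda$ contains a copy of
\[
\Bigl\{\xi\in\mathcal E^{12}\Bigm|\sum_i\xi_i\equiv0\pmod\vartheta\Bigr\},\qquad(\xi,\xi)=2\sum_i|\xi_i|^2.
\]
With this norm, $\Z$ is the lattice $A_1$ with simple root $1$, and $\mathcal E$ is the lattice $A_2$ with simple roots $1$ and $\zeta$. We have $\mathcal E/\vartheta\mathcal E=\Z/3\Z$ and $\zeta\equiv1\pmod\vartheta$. So the inclusion $Q=\Z\oplus\mathcal E\oplus\mathcal E\subset\mathcal E^{12}$ maps $Q_0$ into the displayed lattice.

A lattice VOA is independent of the choice of cocycle, up to an isomorphism which is the identity on the Heisenberg subalgebra \cite{FLM}. Hence the embedding lifts to some $\iota_0:V_{Q_0}\to V_\Lambda$, whose image is $\theta_\Lambda$-stable. Put $\theta'=\iota_0^{-1}\theta_\Lambda\iota_0$.

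For $\chi\in\mathrm{Hom}(Q_0,\C^\times)$, let $t_\chi$ be the automorphism of $V_{Q_0}$ which acts by $\chi(\lambda)$ on the Fock space of charge $\lambda$. The automorphism $\theta'\theta^{-1}$ fixes $\C\otimes Q_0$ pointwise. It therefore acts by a scalar on each of these irreducible Heisenberg modules, and so equals $t_\chi$ for some $\chi$. Choose a character $\psi$ with $\psi^2=\chi$. Then $t_\psi\theta t_\psi^{-1}=t_\chi\theta=\theta'$, and $\iota=\iota_0t_\psi$ has the required property.
\end{proof}

\begin{thm}\label{moonshine}
The moonshine module $V^\natural$ over $\C$ contains a square-zero vector $x$ of weight $4$ such that $L(n)x=0$ for $n\geq1$. For every $t\in\C$, the operator $\exp\bigl(\frac t3x(0)\bigr)$ belongs to $\Aut^+V^\natural$ and maps $\omega$ to $\omega+tTx$.
\end{thm}

\begin{proof}
Let $\mathfrak h$ be the orthogonal complement of $Q_0$ in $\C\otimes\Lambda$, and let $M_{\mathfrak h}$ be its Heisenberg VOA. Through $\iota$, we regard $V_{Q_0}\otimes M_{\mathfrak h}$ as a subVOA of $V_\Lambda$ with the same conformal vector. Since $\dim\mathfrak h=19$, there is a nonzero $\kappa\in\mathfrak h$ with $(\kappa,\kappa)=0$. Put
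\[
x=y\otimes\kappa .
\]
By Lemma \ref{y}, this is a nonzero vector of weight $4$ which is killed by $L(n)$ for $n\geq1$. The series $Y(\kappa,z)\kappa$ has no pole, so
\[
Y(x,z)x=Y(y,z)y\otimes Y(\kappa,z)\kappa=O(z).
\]
By Lemmas \ref{odd} and \ref{leech}, $\theta_\Lambda$ changes the sign of both factors of $x$. Hence $x\in V_\Lambda^+\subset V^\natural$.

By Lemma \ref{vander}, the derivation $x(0)$ is locally nilpotent on all of $V^\natural$. It raises weights by $3$, so its exponentials lie in $\Aut^+V^\natural$. By \eqref{skew}, $x(0)\omega=-Tx+TL(0)x=3Tx$. Moreover, $x(0)Tx=T(x(0)x)=0$. This proves the last assertion.
\end{proof}

\begin{cor}\label{monster}
The moonshine module $V^\natural$ over $\C$ has uncountably many conformal vectors of strong CFT type with pairwise distinct gradings. Its full vertex algebra automorphism group is $\Aut^+V^\natural\rtimes\mathbb M$, where $\mathbb M$ is the Monster and $\Aut^+V^\natural$ contains the additive group of an infinite-dimensional complex vector space.
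\end{cor}

\begin{proof}
The vectors $\omega+tTx$ are conjugate to $\omega$, so they are conformal vectors of strong CFT type. Their grading operators $L(0)-t\,x(0)$ are distinct, because $x(0)\omega=3Tx\neq0$.

For a simple VOA of strong CFT type with $V_1=0$, the group $\Aut V$ is the semidirect product of $\Aut^+V$ and the VOA automorphism group \cite[Theorem 6.1]{Mo}. For $V^\natural$ the latter group is $\mathbb M$ \cite{FLM}. The remaining claim follows from Theorems \ref{criterion} and \ref{moonshine}.
\end{proof}

\end{document}
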